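\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\toasw}{\overset{a.s.w.}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\toprobab}{\overset{P}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\step}[1]{\vspace*{2mm}\noindent\textit{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
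\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact condition for the FCLT for branching random walks]{A necessary and sufficient condition for the functional central limit theorem for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_\infty(\beta)$ be the limit of the Biggins martingale $W_n(\beta)$ of a supercritical branching random walk. Gr\"ubel and Kabluchko proved, assuming moments of order greater than $2$, that $W_\infty-W_n$, rescaled near $\beta=0$, converges to a Gaussian analytic function with random variance. We extend this theorem to the real and complex parameters of the Gaussian phase and find the exact condition for its validity. At a real parameter $\theta$ the condition reads
$$
\limsup_{h\to0}\E\left[W_1(\theta+h)^2\wedge \eee^{c/h^2}\right]<\infty\quad\text{for all }c>0.
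$$
If it holds, the conditional laws converge almost surely, along arbitrary stopping times. If it fails, even tightness fails. In particular, finite variance is not enough: at $\beta=0$, the optimal assumption on the number $N$ of offspring is that $N^2\exp(c\sqrt{\log N})$ be integrable for all $c$. On the boundary of the Gaussian phase a second moment does suffice, a different Gaussian analytic function appears, and the conditional laws converge in probability but not almost surely. We also give the functional limit beyond that boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper starts from a discrepancy between two limit theorems. For a supercritical Galton--Watson process $N_n$ with mean $m$, the difference between $N_n/m^n$ and its limit $N_\infty$, multiplied by $m^{n/2}$, converges to a mixture of normal laws as soon as the offspring variance is finite \cite{athreya,heyde}. In their work on path lengths of random trees, Gr\"ubel and Kabluchko \cite{GK} embedded this result into a functional central limit theorem (FCLT) for the Biggins martingale $W_n(\beta)$ of a branching random walk (BRW):
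\begin{equation}\label{eq:GK}
m^{n/2}\left(W_\infty\left(\frac u{\sqrt n}\right)-W_n\left(\frac u{\sqrt n}\right)\right)\toweak\sigma\sqrt{N_\infty}\,\xi(\tau u).
\end{equation}
Here $\xi$ is a Gaussian analytic function and $\sigma,\tau$ are constants. They showed that the conditional laws given the past converge almost surely, also along stopping times. However, they assumed that $W_1(\beta)$ has a moment of some order $p_0>2$ for all $\beta$ near $0$. They also remarked, without proof, that analogues exist near other real parameters.

For a \emph{single} value of the parameter the picture is by now much more complete.
\begin{enumerate}
\item[(a)] For small real $\beta$, Iksanov and Kabluchko \cite{IK}, improving on R\"osler, Topchii and Vatutin \cite{RTV}, proved the conditional CLT under a second moment assumption. Their theorem is functional in time, but not in $\beta$.
\item[(b)] Iksanov, Kolesko and Meiners \cite{IKM} treated complex $\beta$. Inside the domain of convergence they found a Gaussian phase, a boundary with an extra factor $n^{1/4}$, and a phase governed by the extremal particles. In the first two cases they, too, need only a second moment.
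\item[(c)] Related results are available for branching Brownian motion \cite{HK} and for branching L\'evy processes \cite{RSZ}.
\end{enumerate}
Local functional limits at complex parameters are known for the generalized random energy model \cite{KK}. For the BRW we know of no such result other than \eqref{eq:GK}.

In view of (a) and (b) one would expect \eqref{eq:GK} to hold whenever the offspring variance is finite and $W_n$ is defined near $0$. We show that this is false, and we determine what is true. Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition for the FCLT at real and complex parameters of the Gaussian phase, in discrete and in continuous time. It also shows that weak convergence and almost sure weak convergence along stopping times are equivalent. At real parameters both follow from mere pointwise tightness. Corollary~\ref{cor:moment} identifies the optimal assumption on the number $N$ of offspring in \eqref{eq:GK}:
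$$
\E\left[N^2\eee^{c\sqrt{\log_+N}}\right]<\infty\quad\text{for all }c>0.
$$

The form of these conditions has a simple explanation. At time $n$, the martingale tail is a sum of exponentially many conditionally independent terms, and the parameter is moved by $h\approx n^{-1/2}$. The sum therefore sees the distribution of $W_1$ at the perturbed parameter up to the level $\eee^{c/h^2}$. On the boundary of the Gaussian phase the corresponding level is only $\eee^{c/|h|}$, and up to this level H\"older's inequality gives enough control. Accordingly, on the boundary the FCLT holds under a second moment assumption alone (Theorem~\ref{thm:boundary}). Theorem~\ref{thm:extremal}, a comparatively direct extension of a one-point result from \cite{IKM}, describes the remaining phase.

We use several ideas of other authors. The conditional decomposition of the martingale tail is taken from \cite{RTV,GK}, and the combination of $L^p$-estimates with Cauchy's formula from Biggins \cite{biggins}. The division into phases and the distinction between real and complex Gaussian limits are as in \cite{IKM}. Our necessity proof adapts the classical characteristic function argument for the necessity of Lindeberg's condition. On and beyond the boundary we rely on \cite{AS,madaule1,madaule2,pain}.

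Section~\ref{sec:BRW} introduces the model and its phases. The results are stated in Sections~\ref{sec:FCLT} and~\ref{sec:boundary}. Section~\ref{sec:moments} contains moment estimates, and the proofs are completed in Sections~\ref{sec:proof} and~\ref{sec:proof_boundary}.

\section{Branching random walk}\label{sec:BRW}

\subsection{Description of the model}
We consider the two models of \cite{GK}, each started from one particle at $0$. In \emph{discrete time}, every particle lives for one unit of time and then gives way to children whose displacements form an independent copy of a fixed point process. In \emph{continuous time}, lifetimes are exponential and, in addition, particles follow independent L\'evy processes while alive. Let $z_{j,t}$, $1\le j\le N_t$, be the positions at time $t$, and let $(\cF_t)$ be the filtration of the process. We assume that $N_t<\infty$ a.s.\ and that $N:=N_1$ satisfies $\E N>1$. Extinction is allowed.

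\subsection{Standing assumptions and the Biggins martingale}\label{subsec:phases}
Put
$$
Z_t(\beta)=\sum_j\eee^{\beta z_{j,t}},\qquad Z=Z_1,\qquad m(\beta)=\E Z(\beta),\qquad \varphi=\log m.
$$
Let $I$ be the interior of $\{s\in\R\colon m(s)<\infty\}$. Then $m$ is analytic on $I+\ii\R$, and $\E Z_t(\beta)=m(\beta)^t$. In continuous time $\varphi$ is analytic on the whole strip, and $m^t$ means $\eee^{t\varphi}$. Where $m(\beta)\ne0$, the \emph{Biggins martingale} is
$$
W_t(\beta)=Z_t(\beta)/m(\beta)^t.
$$

We always write $\lambda=\theta+\ii\eta$. Let $\Lambda$ be the set of all $\lambda$ with $\theta\in I$ such that, for some $1<p<q\le2$,
\begin{equation}\label{eq:Lambda}
\E Z(\theta)^q<\infty,\qquad p\theta\in I,\qquad m(p\theta)<|m(\lambda)|^p.
\end{equation}
This set is open by Lemma~\ref{lem:interp} below. Biggins \cite{biggins} proved that $W_t$ converges a.s., locally uniformly on $\Lambda$, to a random analytic function $W_\infty$ with mean $1$.

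For $s\in I$ let $\kappa(s)=\varphi(s)-s\varphi'(s)$. The \emph{Gaussian phase} and its \emph{boundary} are
$$
\Lambda_+=\{\lambda\in\Lambda\colon 2\theta\in I,\ \kappa(2\theta)>0\},\qquad
\Lambda_0=\{\lambda\in\Lambda\colon 2\theta\in I,\ \kappa(2\theta)=0\}.
$$
For example, $0\in\Lambda_+$ if and only if $0\in I$ and $\E N^q<\infty$ for some $q>1$. Observe that
\begin{equation}\label{eq:kappa}
\frac{\dd}{\dd r}\,\frac{\varphi(rs)}r=-\frac{\kappa(rs)}{r^2},\qquad \frac{\dd}{\dd r}\,\kappa(rs)=-rs^2\varphi''(rs)\le0\qquad(r>0).
\end{equation}
Hence for $\lambda\in\Lambda_+\cup\Lambda_0$ the function $r\mapsto m(r\theta)^{1/r}$ is nonincreasing on $[1,2]$, and
\begin{equation}\label{eq:contract}
m(r\theta)<|m(\lambda)|^r\quad\text{for all }r\in[p,2].
\end{equation}
If $\lambda\in\Lambda_+$, then $2\theta\in\Lambda$, by \eqref{eq:kappa} and Lemma~\ref{lem:interp}. In particular, $\E W_\infty(2\theta)=1$.

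\subsubsection*{Notation} For $\lambda\in\Lambda_+\cup\Lambda_0$ we put
$$
\mu=\varphi'(2\theta),\qquad\tau^2=\varphi''(2\theta),\qquad\sigma^2=\E|W_\infty(\lambda)-1|^2\in[0,\infty].
$$
We denote by $\bA_R$ the Banach space of functions analytic in $\{|u|<R\}$ and continuous in $\{|u|\le R\}$, with the supremum norm. As in \cite{GK}, random probability measures converge \emph{almost surely weakly} (a.s.w.)\ if they converge weakly for almost every $\omega$. They converge \emph{weakly in probability} if their L\'evy--Prokhorov distance to the limit tends to $0$ in probability. The letter $C$ stands for varying constants.

\section{Functional Central Limit Theorem for the Biggins martingale}\label{sec:FCLT}

\subsection{Statement of the FCLT}
Let $\lambda\in\Lambda_+\cup\Lambda_0$. We say that $\lambda$ is of \emph{real type} if $|m(2\lambda)|=m(2\theta)$, and of \emph{complex type} otherwise. Real $\lambda$ are of real type, whereas non-real $\lambda$ can be of real type only for lattice walks. Put
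$$
\chi=1,\ \ \psi=\varphi(2\lambda)\quad\text{(real type)};\qquad\chi=0,\ \ \psi=\varphi(2\theta)\quad\text{(complex type)}.
$$
In discrete time, any fixed value of the logarithm may be used for $\varphi(2\lambda)$. We study the random analytic function
\begin{equation}\label{eq:D}
D_t(u)=\eee^{-t\psi/2-u\mu\sqrt t}\,m(\beta)^t\,\bigl(W_\infty(\beta)-W_t(\beta)\bigr),\qquad\beta=\lambda+\frac u{\sqrt t}.
\end{equation}
It belongs to $\bA_R$ for all large $t$. For the other $t$ we set $D_t=0$. The Gaussian analytic function $G$ appearing below is defined in Section~\ref{subsec:GAF} and is independent of the BRW.

\begin{theorem}\label{thm:main}
Let $\lambda\in\Lambda_+$. In discrete as well as in continuous time, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\E|W_1(\lambda)|^2<\infty$ and, for every $c>0$,
$$
\lim_{h\to0,\ h\in\C}\E\left[|W_1(\lambda+h)-W_1(\lambda)|^2\wedge\eee^{c/|h|^2}\right]=0.
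$$
\item[(b)] $\sigma<\infty$ and, for every $R>0$ and all finite stopping times $T_n\to\infty$ a.s.,
$$
\cL(D_{T_n}|\cF_{T_n})\toasw\left\{\omega\mapsto\cL\left(\sigma\sqrt{W_\infty(2\theta;\omega)}\,G\right)\right\}\quad\text{on }\bA_R.
$$
\item[(c)] $\sigma<\infty$ and $D_n\to\sigma\sqrt{W_\infty(2\theta)}\,G$ weakly on $\bA_R$, for every $R>0$.
\end{enumerate}
They are implied by the following condition.
\begin{enumerate}
\item[(d)] For every $c>0$,
$$
\limsup_{h\to0,\ h\in\R}\E\left[Z(\theta+h)^2\wedge\eee^{c/h^2}\right]<\infty.
$$
\end{enumerate}
If $\lambda$ is real, then {\rm(a)--(d)} are all equivalent, and they are also equivalent to:
\begin{enumerate}
\item[(e)] For every $u\in\R$, the sequence $(D_n(u))_{n\in\N}$ is tight.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\lambda=0$, Taylor's formula shows that the left-hand side of \eqref{eq:GK} equals $\eee^{-\tau^2u^2/2+o(1)}D_n(u)$. The assumptions of \cite{GK} imply $0\in\Lambda_+$ and (d). Thus the main theorem of \cite{GK} is a special case of the implication (d)$\Rightarrow$(b).
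\end{remark}

\subsection{Gaussian analytic function}\label{subsec:GAF}
Let $\xi_0,\xi_1,\dots$ be independent standard normal variables, real if $\chi=1$ and complex (with $\E|\xi_k|^2=1$) if $\chi=0$. Put
$$
\xi(u)=\sum_{k=0}^\infty\xi_k\frac{u^k}{\sqrt{k!}},\qquad G(u)=\eee^{\tau^2u^2/2}\,\xi(\tau u).
$$
For $\chi=1$ the function $\xi$ is the one in \eqref{eq:GK}. For $\chi=0$ it is the plane Gaussian analytic function. With $K(w)=\eee^{\tau^2w^2/2}$ we have
\begin{equation}\label{eq:cov}
\E[G(u)\overline{G(v)}]=K(u+\bar v),\qquad\E[G(u)G(v)]=\chi K(u+v).
\end{equation}

\subsection{The optimal moment assumption}

\begin{corollary}\label{cor:moment}
{\rm(i)} Let $\lambda\in\Lambda_+$. Statement {\rm(b)} of Theorem~\ref{thm:main} holds if
\begin{equation}\label{eq:moment}
\E\left[Z(\theta)^2\exp\left(c\sqrt{\log_+Z(\theta)}\right)\right]<\infty\quad\text{for all }c>0.
\end{equation}

{\rm(ii)} Let $\lambda=0$, so that $Z(\theta)=N$. Take any offspring law with $\E N>1$ and $\E N^2<\infty$ that violates \eqref{eq:moment}. Then there is a discrete-time BRW with this offspring law and with $0\in\Lambda_+$ such that $D_n(u)$ is not tight for some $u\in\R$.
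\end{corollary}

Thus \eqref{eq:GK} can fail even if $\E[N^2\log_+^kN]<\infty$ for all $k$. The failure needs dependence between the number and the positions of the children. Indeed, in discrete time with i.i.d.\ displacements independent of $N$, Jensen's inequality gives $\E Z(s)^2\le m(2s)\E N^2/\E N$. In that case $\E N^2<\infty$ implies (d) throughout $\Lambda_+$.

\section{The boundary of the Gaussian phase and beyond}\label{sec:boundary}

In this section time is discrete. Suppose that $\Lambda\neq\emptyset$ and that $\kappa(\vartheta)=0$ for some positive $\vartheta\in I$; negative $\vartheta$ are handled by reflection. Then $\varphi''(\vartheta)>0$, since otherwise all displacements would be equal to one constant and $\kappa\equiv\log\E N>0$. Put
$$
V_{j,n}=n\varphi(\vartheta)-\vartheta z_{j,n}.
$$
We have $\E\sum_j\eee^{-V_{j,1}}=1$ and $\E\sum_jV_{j,1}\eee^{-V_{j,1}}=0$. By Lemma~\ref{lem:interp}, $Z(s)$ has a moment of order greater than $1$ for $s$ near $\vartheta$. This implies the integrability conditions of all the results quoted below from \cite{AS,madaule2,pain}. In particular, the derivative martingale $\sum_jV_{j,n}\eee^{-V_{j,n}}$ converges a.s.\ to a limit $M_\infty$, which is positive on survival; see \cite[Theorem~B]{AS}.

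\subsection{The boundary}
Let $\lambda\in\Lambda_0$ with $2\theta=\vartheta$. Let $B$ be a standard Brownian motion, real if $\chi=1$ and complex if $\chi=0$. Define the Gaussian entire function
$$
G_0(u)=\left(\frac2{\pi\vartheta^2\tau^2}\right)^{1/4}\int_0^\infty\eee^{-\tau ux}\sqrt x\,\eee^{-x^2/4}\,\dd B(x).
$$
Its covariances are given by \eqref{eq:cov} with $K$ replaced by
$$
K_0(w)=\frac1{\vartheta\tau}\sqrt{\frac2\pi}\int_0^\infty\eee^{-\tau wx}\,x\eee^{-x^2/2}\,\dd x.
$$

\begin{theorem}\label{thm:boundary}
Let $\lambda\in\Lambda_0$ and $2\theta=\vartheta$.
\begin{enumerate}
\item[(i)] If $\E Z(\theta)^2<\infty$, then for every $R>0$, weakly in probability on $\bA_R$,
$$
\cL\bigl(n^{1/4}D_n\big|\cF_n\bigr)\longrightarrow\left\{\omega\mapsto\cL\left(\sigma\sqrt{M_\infty(\omega)}\,G_0\right)\right\}.
$$
\item[(ii)] If moreover $\sigma>0$, this convergence does not hold a.s.w. In fact, a.s.\ on survival, the sequence $\cL(n^{1/4}D_n(0)|\cF_n)$ is not tight.
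\item[(iii)] If $\lambda$ is real and $\E Z(\theta)^2=\infty$, then $n^{1/4}D_n(0)$ is not tight.
\end{enumerate}
\end{theorem}

The one-point convergence at $u=0$ in (i) is due to \cite[Theorem~2.3]{IKM}.

\subsection{The extremal phase}
Assume now that the BRW is non-lattice. By Madaule's theorem \cite[Theorem~1.1]{madaule2}, in the form stated in \cite[Proposition~2.4]{IKM}, the point process with atoms $P_{j,n}=V_{j,n}-\frac32\log n$ converges in law, in the vague topology, to a point process with atoms $P_1\le P_2\le\dots$. The limit is empty on extinction. Consider the open set
$$
\Lambda_-=\{\lambda\in\Lambda\colon2\theta>\vartheta\text{ and }\E Z(\theta)^q<\infty\text{ for some }q>\vartheta/\theta\}.
$$

\begin{theorem}\label{thm:extremal}
Let $X_1,X_2,\dots$ be independent copies of the function $W_\infty-1$, independent of $(P_k)$. In the space of analytic functions on $\Lambda_-$ with the topology of locally uniform convergence,
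$$
n^{\frac{3\beta}{2\vartheta}}\eee^{-n\beta\varphi(\vartheta)/\vartheta}m(\beta)^n\bigl(W_\infty(\beta)-W_n(\beta)\bigr)\toweak\sum_k\eee^{-\beta P_k/\vartheta}X_k(\beta).
$$
The series converges locally uniformly in probability.
\end{theorem}

Note that the parameter is not rescaled here. The one-point version is \cite[Theorem~2.5]{IKM}.

\begin{remark}
For a non-lattice discrete-time BRW with $\E Z(s)^2<\infty$ for all real $s$, the three theorems and their reflections cover every point of $\Lambda$. We do not treat $\partial\Lambda$, and the Gaussian theorems require $2\theta\in I$. For non-real $\lambda\in\Lambda_0$ we do not claim that $\E Z(\theta)^2<\infty$ is necessary.
\end{remark}

\section{Moment estimates for the Biggins martingale}\label{sec:moments}

We use two standard inequalities. By von Bahr and Esseen \cite{vBE}, applied to real and imaginary parts, complex martingale differences $d_k$ satisfy
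\begin{equation}\label{eq:vBE}
\E\Bigl|\sum_kd_k\Bigr|^r\le4\sum_k\E|d_k|^r,\qquad1\le r\le2.
\end{equation}
By Cauchy's formula, a random function $F$ analytic near $\{|u|\le2R\}$ satisfies
\begin{equation}\label{eq:cauchy}
\E\sup_{|u|\le R}|F(u)|\le2\sup_{|u|=2R}\E|F(u)|.
\end{equation}

\subsection{Interpolation and series estimates}

\begin{lemma}\label{lem:interp}
Let $s_0,s_1\in I$, $q>1$, $a\in[0,1]$ and $s=(1-a)s_0+as_1$. If $r>0$ and $r(\frac{1-a}q+a)\le1$, then
\begin{equation}\label{eq:interp}
Z(s)^r\le1+Z(s_0)^q+Z(s_1).
\end{equation}
Consequently, if $\E Z(s_0)^q<\infty$, then $\E Z(s)^r$ is bounded near $s_0$ for every $0<r<q$. Moreover, each point of $I$ then has a neighborhood on which $\E Z(s)^r$ is bounded for some $r>1$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $Z(s)\le Z(s_0)^{1-a}Z(s_1)^a$. If $M=\max\{1,Z(s_0)^q,Z(s_1)\}$, this is at most $M^{(1-a)/q+a}\le M^{1/r}$. For the first consequence take $a$ small. For the second, take $s_1$ beyond the given point, so that $a$ stays away from $1$.
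\end{proof}

Let $\Delta$ be a centered $\cF_1$-measurable variable. For the $j$th particle at integer time $k$, let $\Delta_{j,k}$ be the copy of $\Delta$ computed from the BRW initiated by that particle. Put
$$
\Sigma_\beta(\Delta)=\sum_{k=0}^\infty\sum_j\frac{\eee^{\beta z_{j,k}}}{m(\beta)^k}\,\Delta_{j,k}.
$$
Summing the martingale increments gives, for $\beta\in\Lambda$,
$$
X(\beta):=W_\infty(\beta)-1=\Sigma_\beta(W_1(\beta)-1).
$$

\begin{lemma}\label{lem:series}
Let $1\le r\le2$.
\begin{enumerate}
\item[(i)] If $\rho:=m(r\Re\beta)/|m(\beta)|^r<1$ and $\Delta\in L^r$, then $\Sigma_\beta(\Delta)$ converges a.s.\ and in $L^r$, and $\E|\Sigma_\beta(\Delta)|^r\le16(1-\rho)^{-1}\E|\Delta|^r$.
\item[(ii)] If $|m(\gamma)|\le a$ and $m(r\Re\gamma)\le a^r$, then $\|Z_n(\gamma)\|_r\le a^n+8na^{n-1}\|Z(\Re\gamma)\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:vBE} to the sum over $k$, and then, conditionally on $\cF_k$, to the sum over $j$. The same conditional inequality gives
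$$
\|Z_{k+1}(\gamma)-m(\gamma)Z_k(\gamma)\|_r\le8a^k\|Z(\Re\gamma)\|_r,
$$
and (ii) follows by induction.
\end{proof}

\subsection{Dependence on the parameter}
Fix $\lambda\in\Lambda_+\cup\Lambda_0$. By \eqref{eq:contract} and Lemmas~\ref{lem:interp} and~\ref{lem:series}, there are $1<p<q<2$, $\rho<1$ and $\delta>0$ with $\theta\pm\delta\in I$ such that, for $|\beta-\lambda|\le\delta$,
\begin{equation}\label{eq:local}
\E|W_1(\beta)|^q\le C,\qquad\sup_{p\le r\le2}\frac{m(r\Re\beta)}{|m(\beta)|^r}\le\rho,\qquad\E|X(\beta)|^p\le C.
\end{equation}
In particular, $W_1(\beta)-1=\E[X(\beta)|\cF_1]$, and $\sigma<\infty$ if and only if $\E|W_1(\lambda)|^2<\infty$.

\begin{lemma}\label{lem:cont}
Fix $R>0$.
\begin{enumerate}
\item[(i)] Assume condition {\rm(a)} of Theorem~\ref{thm:main} and let $A>0$. For all large $t$ and $|h|\le R/\sqrt t$ there are centered variables $U'_{t,h}$, $U''_{t,h}$ with $X(\lambda+h)-X(\lambda)=U'_{t,h}+U''_{t,h}$ and
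$$
\lim_{t\to\infty}\sup_h\E|U'_{t,h}|^2=0,\qquad\sup_h\E|U''_{t,h}|\le\eee^{-At}.
$$
\item[(ii)] Assume $\E Z(\theta)^2<\infty$ and put $r_n=2/(1+R/(\delta\sqrt n))$. Then
$$
\lim_{n\to\infty}\sup_{|h|\le R/\sqrt n}\E|X(\lambda+h)-X(\lambda)|^{r_n}=0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $W_1(\lambda)\in L^2$. With $\Delta_h=W_1(\lambda+h)-W_1(\lambda)$ we have
\begin{equation}\label{eq:split}
X(\lambda+h)-X(\lambda)=\Sigma_{\lambda+h}(\Delta_h)+\Gamma_h,\qquad\Gamma_h=(\Sigma_{\lambda+h}-\Sigma_\lambda)(W_1(\lambda)-1).
\end{equation}
By orthogonality, for $\beta,\gamma$ near $\lambda$,
$$
\E\left[\Sigma_\beta(W_1(\lambda)-1)\,\overline{\Sigma_\gamma(W_1(\lambda)-1)}\right]=\E|W_1(\lambda)-1|^2\left(1-\frac{m(\beta+\bar\gamma)}{m(\beta)\overline{m(\gamma)}}\right)^{-1}.
$$
This is continuous in $(\beta,\gamma)$, so $\E|\Gamma_h|^2\to0$ as $h\to0$.

\step{Proof of {\rm(i)}.} Let $L>0$. Let $\Delta'$ be the centered version of $\Delta_h\ind_{\{|\Delta_h|\le\eee^{Lt}\}}$, and put $\Delta''=\Delta_h-\Delta'$. We may assume $h\neq0$. Since $t\le R^2/|h|^2$, condition (a) gives
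$$
\E|\Delta'|^2\le\E\left[|\Delta_h|^2\wedge\eee^{2LR^2/|h|^2}\right]\to0,
$$
uniformly in $|h|\le R/\sqrt t$. On the other hand, by \eqref{eq:local},
$$
\E|\Delta''|^p\le2^p\eee^{-(q-p)Lt}\,\E|\Delta_h|^q\le C\eee^{-(q-p)Lt}.
$$
Put $U'_{t,h}=\Sigma_{\lambda+h}(\Delta')+\Gamma_h$ and $U''_{t,h}=\Sigma_{\lambda+h}(\Delta'')$. Lemma~\ref{lem:series}(i), with $r=2$ and with $r=p$, proves the claim provided $(q-p)L>pA$.

\step{Proof of {\rm(ii)}.} Apply \eqref{eq:interp} with $s_0=\theta$, $s_1=\theta\pm\delta$, $a=|\Re h|/\delta$ and with $2$ in place of $q$. For $|h|\le R/\sqrt n$ this yields
$$
|Z(\lambda+h)|^{r_n}\le Z(\theta+\Re h)^{r_n}\le1+Z(\theta)^2+Z(\theta+\delta)+Z(\theta-\delta).
$$
The right-hand side is integrable. By dominated convergence, $\E|\Delta_{h_n}|^{r_n}\to0$ for every sequence with $|h_n|\le R/\sqrt n$. Now use \eqref{eq:split}, \eqref{eq:local} and Lemma~\ref{lem:series}(i).
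\end{proof}

\begin{lemma}\label{lem:da}
Condition {\rm(d)} of Theorem~\ref{thm:main} implies condition {\rm(a)}.
\end{lemma}

\begin{proof}
Fatou's lemma gives $\E Z(\theta)^2<\infty$. Fix $c>0$ and write $x=|h|$ and $M=\eee^{c/x^2}$. By convexity of $Z$ on the real line,
$$
|\Delta_h|^2\wedge M\le C\left(Z(\theta)^2+Z(\theta+x)^2\wedge M+Z(\theta-x)^2\wedge M\right).
$$
Since $\Delta_h\to0$ a.s., it suffices to show that $Z(\theta\pm x)^2\wedge M$ is uniformly integrable along sequences $x\to0$. For every $L\ge1$, the Cauchy--Schwarz inequality gives
$$
Z(\theta\pm x)^2\le Z(\theta)Z(\theta\pm2x)\le LZ(\theta)^2+L^{-1}Z(\theta\pm2x)^2.
$$
As soon as $M\ge L$, we get
$$
Z(\theta\pm x)^2\wedge M\le LZ(\theta)^2+L^{-1}\left(Z(\theta\pm2x)^2\wedge M^2\right).
$$
The first term on the right is a fixed integrable variable. By (d), the expectation of the second has upper limit at most $C/L$, with $C$ independent of $L$. This proves uniform integrability.
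\end{proof}

\section{Proof of the Functional Central Limit Theorem}\label{sec:proof}

\subsection{The basic decomposition}\label{subsec:decomp}
For $\lambda\in\Lambda_+\cup\Lambda_0$ put
$$
b_j=\eee^{\lambda z_{j,t}-t\psi/2},\qquad y_j=\frac{z_{j,t}-\mu t}{\sqrt t},\qquad c_j(u)=b_j\eee^{uy_j}.
$$
The dependence on $t$ is suppressed. Sorting the particles according to their ancestors at time $t$, we obtain
\begin{equation}\label{eq:decomp}
D_t(u)=\sum_jc_j(u)\,X_j\left(\lambda+\frac u{\sqrt t}\right),
\end{equation}
where the $X_j$ are independent copies of $X$, independent of $\cF_t$. We write $\E_*$ for integration over the BRWs generating the $X_j$, with the weights $c_j$ kept fixed. Let $Q_t(\omega)$ be the resulting law of \eqref{eq:decomp}. By the strong branching property, $\cL(D_T|\cF_T)=Q_T$ for every finite stopping time $T$.

Suppose that $\lambda$ is of real type. Then $|\E Z_t(2\lambda)|=\E Z_t(2\theta)$, which forces $\eee^{2\ii\eta z_{j,t}}=\eee^{\ii t\Im\psi}$ for all $j$, a.s. By right-continuity this holds for all $t$ simultaneously. Hence the $b_j$ are real. So are $W_t(\lambda)=\sum_jb_j/\E\sum_jb_j$ and $X(\lambda)$.

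\subsection{The weights}
For the rest of this section, $\lambda\in\Lambda_+$ and $\cW=W_\infty(2\theta)$. The next lemma needs no second moments.

\begin{lemma}\label{lem:weights}
There are constants $\eps,A>0$ such that a.s., as $t\to\infty$, locally uniformly in $u,w\in\C$,
\begin{gather}
\sum_j|b_j|^2\eee^{wy_j}\to\cW K(w),\qquad\sum_jb_j^2\eee^{wy_j}\to\chi\cW K(w),\label{eq:w1}\\
\max_j|c_j(u)|=o(\eee^{-\eps t}),\qquad\sum_j|c_j(u)|=o(\eee^{At}).\label{eq:w2}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Step 1: Covariances.} The first sum in \eqref{eq:w1} equals
$$
W_t\left(2\theta+\frac w{\sqrt t}\right)\exp\left(t\varphi\left(2\theta+\frac w{\sqrt t}\right)-t\varphi(2\theta)-w\mu\sqrt t\right).
$$
Its convergence follows from $2\theta\in\Lambda$ and Taylor's formula. For the real type, the two sums in \eqref{eq:w1} coincide.

Choose $r\in(1,2]$ such that $2r\theta\in I$, $m(2r\theta)<m(2\theta)^r$ and $\E Z(s)^r$ is bounded near $2\theta$. For the complex type there are $a<m(2\theta)$ and $\delta_1>0$ such that Lemma~\ref{lem:series}(ii) applies to all $\gamma$ with $|\gamma-2\lambda|\le2\delta_1$. Together with \eqref{eq:cauchy} and, in continuous time, Doob's inequality for $Z_t(\gamma)/m(\gamma)^t$, it gives
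$$
\E\sup_{n\le t\le n+1}\ \sup_{|\gamma-2\lambda|\le\delta_1}|Z_t(\gamma)|\le C(n+1)a^n.
$$
By the Borel--Cantelli lemma, the inner supremum is a.s.\ $O(a_1^t)$ for some $a_1<m(2\theta)$. The second sum in \eqref{eq:w1} equals $m(2\theta)^{-t}\eee^{-w\mu\sqrt t}Z_t(2\lambda+w/\sqrt t)$ and therefore tends to $0$.

\step{Step 2: Size of the weights.} Nonnegative martingales are a.s.\ bounded. Hence
$$
\max_j|b_j|^{2r}\le\sum_j|b_j|^{2r}=W_t(2r\theta)\left(\frac{m(2r\theta)}{m(2\theta)^r}\right)^t
$$
decays exponentially at a deterministic rate. The first claim in \eqref{eq:w2} now follows from \eqref{eq:w1} and
\begin{equation}\label{eq:max}
\max_j|c_j(u)|^2\le\max_j|b_j|\cdot\Bigl(\sum_j|b_j|^2\eee^{4y_j\Re u}\Bigr)^{1/2}.
\end{equation}
For $|u|\le\delta\sqrt t$ we have
$$
\sum_j|c_j(u)|\le\eee^{\delta|\mu|t}m(2\theta)^{-t/2}\bigl(Z_t(\theta+\delta)+Z_t(\theta-\delta)\bigr).
$$
Since $W_t(\theta\pm\delta)$ is a.s.\ bounded, the second claim follows.
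\end{proof}

\subsection{Sufficiency}\label{subsec:suff}
Assume (a). To prove (b), it suffices to show that $Q_t(\omega)$ converges as $t\to\infty$ to the asserted limit, for every $\omega$ at which Lemma~\ref{lem:weights} holds. Fix such an $\omega$ and put
$$
S_t(u)=\sum_jc_j(u)X_j(\lambda).
$$

\step{Step 1: Freezing the parameter.} Apply Lemma~\ref{lem:cont}(i) to each summand of $D_t-S_t$, with $2R$ in place of $R$ and with $A$ from \eqref{eq:w2}. The terms $U'$ are independent and centered. Hence, uniformly in $|u|\le2R$,
$$
\E_*|D_t(u)-S_t(u)|\le o(1)\Bigl(\sum_j|c_j(u)|^2\Bigr)^{1/2}+\eee^{-At}\sum_j|c_j(u)|\to0.
$$
By \eqref{eq:cauchy}, $D_t-S_t\to0$ in probability in $\bA_R$.

\step{Step 2: Finite-dimensional distributions.} By \eqref{eq:w1}, and because $X(\lambda)$ is real when $\chi=1$,
$$
\E_*[S_t(u)\overline{S_t(v)}]\to\sigma^2\cW K(u+\bar v),\qquad\E_*[S_t(u)S_t(v)]\to\chi\sigma^2\cW K(u+v).
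$$
For every $x>0$, the Lindeberg sum at level $x$ is at most
$$
\sum_j|c_j(u)|^2\cdot\E\Bigl[|X(\lambda)|^2;\ |X(\lambda)|>x/\max_j|c_j(u)|\Bigr].
$$
This tends to $0$ because $\sigma<\infty$. So the finite-dimensional distributions of $S_t$ converge to those of $\sigma\sqrt{\cW(\omega)}\,G$.

\step{Step 3: Tightness.} For large $t$, the variances $\E_*|S_t(u)|^2$ are bounded on $\{|u|\le4R\}$. By \eqref{eq:cauchy}, $\E_*\sup_{|u|\le2R}|S_t(u)|$ is bounded. Montel's theorem yields tightness on $\bA_R$.

\vspace*{2mm}
This proves (a)$\Rightarrow$(b). Taking $T_n=n$ and integrating over $\omega$ gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(e) is clear.

\subsection{Necessity}
Let $n\to\infty$ along some sequence of integers, and let $u_n\to u\in\C$. With $\eps$ from Lemma~\ref{lem:weights}, put
$$
Y_n=X\left(\lambda+\frac{u_n}{\sqrt n}\right),\qquad Y_n'=Y_n\ind_{\{|Y_n|\le\eee^{\eps n}\}},\qquad v_n=\E|Y_n'|^2.
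$$
Let $\eps'=(p-1)\eps$. By \eqref{eq:local},
\begin{equation}\label{eq:tail}
\E|Y_n-Y_n'|\le C\eee^{-\eps'n}.
\end{equation}

\begin{lemma}\label{lem:nec}
If $D_n(u_n)$ is tight, then $v_n$ is bounded. If $\sigma<\infty$ and $D_n(u_n)$ converges in law to $\sigma\sqrt\cW\,G(u)$, then $Y_n'\to X(\lambda)$ in $L^2$.
\end{lemma}

\begin{proof}
Write $c_j=c_j(u_n)$ and $f_n(s)=\E\exp(\ii\Re(sY_n))$ for $s\in\C$. Let $\tilde Y_n$ be an independent copy of $Y_n$. Then
$$
1-|f_n(sc_j)|^2=\E_*\bigl[1-\cos\Re(sc_j(Y_n-\tilde Y_n))\bigr].
$$
Restrict this expectation to the event that $|Y_n|,|\tilde Y_n|\le\eee^{\eps n}$. On that event the argument of the cosine is $o(1)$, uniformly in $j$, by \eqref{eq:w2}. Therefore
$$
1-|f_n(sc_j)|^2\ge(1-o(1))\Bigl(\P[|Y_n|\le\eee^{\eps n}]\;\E_*(\Re(sc_jY_n'))^2-(\Re(sc_j\E Y_n'))^2\Bigr).
$$
The probability here tends to $1$, and $\E Y_n'\to0$ by \eqref{eq:tail}. Sum over $j$, using $(\Re w)^2=\frac12(|w|^2+\Re w^2)$ and \eqref{eq:w1}. We find that a.s.
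$$
\sum_j\bigl(1-|f_n(sc_j)|^2\bigr)\ge\cW g_n(s)-o(1+v_n),
$$
where $g_n$ is the deterministic quadratic form
$$
g_n(s)=\tfrac12|s|^2K(2\Re u)\,v_n+\tfrac\chi2\Re\left(s^2K(2u)\,\E[(Y_n')^2]\right).
$$
Note that $g_n(1)+g_n(\ii)=K(2\Re u)v_n$. Since $x\le\exp(-\frac12(1-x^2))$ for $x\in[0,1]$, decomposition \eqref{eq:decomp} gives
\begin{equation}\label{eq:cf}
\left|\E\eee^{\ii\Re(sD_n(u_n))}\right|\le\E\left[1\wedge\exp\left(-\tfrac12\cW g_n(s)+o(1+v_n)\right)\right].
\end{equation}

Suppose that $v_n\to\infty$ along a subsequence. Along a further subsequence, $g_n(s_0)\ge\frac12K(2\Re u)v_n$ for a fixed $s_0\in\{1,\ii\}$. Then for $s=xs_0$, with any $x>0$, the upper limit of \eqref{eq:cf} is at most $\P[\cW=0]<1$. This contradicts tightness, because the characteristic functions of a tight sequence are equicontinuous at $0$.

For the second claim, pass to a subsequence along which $v_n\to v$ and $g_n\to g$. Put $g_\infty(s)=\sigma^2\E(\Re(sG(u)))^2$. Letting $n\to\infty$ in \eqref{eq:cf}, we obtain
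$$
\E\eee^{-\cW g_\infty(s)/2}\le\E\eee^{-\cW g(s)/2}.
$$
Since $\P[\cW>0]>0$, it follows that $g\le g_\infty$. Adding the cases $s=1$ and $s=\ii$ gives $v\le\sigma^2$. Thus $\limsup\E|Y_n'|^2\le\E|X(\lambda)|^2$. Together with $Y_n'\to X(\lambda)$ a.s., this implies convergence in $L^2$.
\end{proof}

We now pass from $W_\infty$ to $W_1$. For $Y\in L^2$, write
$$
W_1\left(\lambda+\frac{u_n}{\sqrt n}\right)-1-\E[Y|\cF_1]=\E[Y_n'-Y|\cF_1]+\E[Y_n-Y_n'|\cF_1].
$$
The inequality $|a+b|^2\wedge M\le2|a|^2+2\sqrt M\,|b|$ and \eqref{eq:tail} yield
\begin{equation}\label{eq:project}
\E\left[\Bigl|W_1\Bigl(\lambda+\frac{u_n}{\sqrt n}\Bigr)-1-\E[Y|\cF_1]\Bigr|^2\wedge\eee^{\eps'n}\right]\le2\E|Y_n'-Y|^2+C\eee^{-\eps'n/2}.
\end{equation}

\step{Proof of {\rm(c)}$\Rightarrow${\rm(a)}.} Since $\sigma<\infty$, we have $W_1(\lambda)\in L^2$. Let $c>0$ and let $h\to0$ along a sequence in $\C\setminus\{0\}$. Put $n=\lceil c/(\eps'|h|^2)\rceil$ and $u_n=h\sqrt n$. After passing to a subsequence, the values of $n$ increase strictly and $u_n\to u$. By (c), $D_n(u_n)$ converges in law to $\sigma\sqrt\cW\,G(u)$. By Lemma~\ref{lem:nec}, the right-hand side of \eqref{eq:project} with $Y=X(\lambda)$ tends to $0$. As $\eps'n\ge c/|h|^2$, this proves (a).

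\step{Proof of {\rm(e)}$\Rightarrow${\rm(d)} for real $\lambda$.} Given $c>0$, choose $u>0$ with $\eps'u^2=2c$. Apply Lemma~\ref{lem:nec} and \eqref{eq:project} with $u_n=\pm u$ and $Y=0$. They show that
$$
\limsup_{n\to\infty}\E\left[Z(\theta\pm u/\sqrt n)^2\wedge\eee^{\eps'n}\right]<\infty.
$$
For small real $h\neq0$ take $n=\lfloor u^2/h^2\rfloor$. Then $\eps'n\ge c/h^2$ and $|h|\le u/\sqrt n$. By convexity, $Z(\theta+h)\le\max_\pm Z(\theta\pm u/\sqrt n)$, and (d) follows.

\vspace*{2mm}
Together with Lemma~\ref{lem:da}, this completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:moment}}
(i) Let $Y=\max\{Z(\theta),1\}$ and $Y_\delta=Z(\theta+\delta)+Z(\theta-\delta)$. For real $h$ with $a:=|h|/\delta\le1/3$, we have $Z(\theta+h)\le Y^{1-a}Y_\delta^a$. This is at most $Y^{1+3a}$ if $Y_\delta\le Y^4$, and at most $Y_\delta^{1/2}$ otherwise. Distinguishing whether or not $\log Y\le c/h^2$, we obtain
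$$
Z(\theta+h)^2\wedge\eee^{c/h^2}\le Y_\delta+\left(Y^{2+6a}\wedge\eee^{c/h^2}\right)\le Y_\delta+Y^2\exp\left(6\delta^{-1}\sqrt{c\log Y}\right).
$$
Thus \eqref{eq:moment} implies (d).

(ii) Place all $N$ children at the point $\log N$. Then $Z(h)=N^{1+h}$ for $|h|<1$, so that $0\in\Lambda_+$. Suppose that (d) holds. Use it with $h=c/\sqrt n$ and with $4c^2$ in place of $c$. On the event $E_n=\{n/4<\log N\le n\}$ we have, for large $n$,
$$
N^2\eee^{c\sqrt{\log N}}\le Z(h)^2\le\eee^{4n}.
$$
Hence $\E[N^2\eee^{c\sqrt{\log N}};E_n]$ is bounded in $n$, and so
$$
\E\bigl[N^2\eee^{(c-1)\sqrt{\log N}};E_n\bigr]\le C\eee^{-\sqrt n/2}.
$$
Summing over $n$ gives \eqref{eq:moment}, because $c$ was arbitrary. This contradicts the assumption. So (d) fails, and by Theorem~\ref{thm:main} so does (e).\hfill$\Box$

\section{Proofs of the results on and beyond the boundary}\label{sec:proof_boundary}

\subsection{Proof of Theorem~\ref{thm:boundary}}
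We use the notation of Section~\ref{subsec:decomp} with $t=n$, but multiply $b_j$ and $c_j$ by $n^{1/4}$. Then \eqref{eq:decomp} represents $n^{1/4}D_n$. Since $\varphi(\vartheta)=\vartheta\mu$,
\begin{equation}\label{eq:by}
V_{j,n}=-\vartheta\sqrt n\,y_j,\qquad|b_j|^2=\sqrt n\,\eee^{-V_{j,n}}.
\end{equation}

\step{Step 1: The weights.} Pain \cite[Theorem~1.1(ii),(iii)]{pain}, building on \cite{AS,madaule1}, proved that for every $x\in\R$,
$$
\sqrt n\sum_j\eee^{-(1+x/\sqrt n)V_{j,n}}\toprobab\frac{M_\infty}{\vartheta\tau}\sqrt{\frac2\pi}\int_0^\infty\eee^{-\vartheta\tau xy}\,y\eee^{-y^2/2}\,\dd y.
$$
Here $\vartheta^2\tau^2=\E\sum_jV_{j,1}^2\eee^{-V_{j,1}}$. The case $x=0$ is \cite[Theorem~1.1]{AS}, and no non-lattice assumption is needed. By \eqref{eq:by}, this means that for real $w$,
\begin{equation}\label{eq:bw}
\sum_j|b_j|^2\eee^{wy_j}\toprobab M_\infty K_0(w).
\end{equation}
Every subsequence has a further subsequence along which \eqref{eq:bw} holds a.s.\ for all rational $w$. By Vitali's theorem, the convergence is then locally uniform on $\C$. Moreover, along this subsequence the measures $\sum_j|b_j|^2\delta_{y_j}$ converge weakly to a measure without atoms, which forces $\max_j|b_j|\to0$. Hence \eqref{eq:bw} holds locally uniformly in probability, and $\max_j|b_j|\to0$ in probability.

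\step{Step 2: Complex type.} We show that $\sum_jb_j^2\eee^{wy_j}\to0$ in probability for real $w$ if $\chi=0$; compare \cite[Lemma~A.4]{IKM} for $w=0$. Fix $k\in\N$ and put $\gamma=2\lambda+w/\sqrt n$. Then
$$
\sum_jb_j^2\eee^{wy_j}=\sum_la_lZ_k^{(l)}(\gamma),\qquad a_l=\sqrt n\,m(\vartheta)^{-n}\eee^{-w\mu\sqrt n}\eee^{\gamma z_{l,n-k}},
$$
where the $Z_k^{(l)}$ are independent copies of $Z_k$, independent of $\cF_{n-k}$. Step~1 and \eqref{eq:max}, applied at time $n-k$, give
$$
\sum_l|a_l|\toprobab m(\vartheta)^{-k}M_\infty K_0(w),\qquad\max_l|a_l|\toprobab0.
$$
By Lemmas~\ref{lem:interp} and~\ref{lem:series}(ii), $Z_k(\gamma)$ is bounded in $L^r$ as $n\to\infty$, for some $r\in(1,2]$. By \eqref{eq:vBE}, the conditional $r$th central moment of our sum given $\cF_{n-k}$ is at most $C\sum_l|a_l|^r$, which tends to $0$ in probability. The conditional mean is $m(\gamma)^k\sum_la_l$. Consequently,
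$$
\Bigl|\sum_jb_j^2\eee^{wy_j}\Bigr|\le\left(\frac{|m(2\lambda)|}{m(\vartheta)}\right)^kM_\infty K_0(w)+o_P(1).
$$
Now let $k\to\infty$.

\step{Step 3: Proof of {\rm(i)}.} By Steps~1 and~2, Vitali's theorem and \eqref{eq:max}, every subsequence has a further subsequence along which, a.s., \eqref{eq:w1} holds with $M_\infty K_0$ in place of $\cW K$, and $\max_j|c_j(u)|\to0$. It suffices to prove a.s.w.\ convergence along such a subsequence.

Steps~2 and~3 of Section~\ref{subsec:suff} use only these properties and $\sigma<\infty$. They show that $S_n=\sum_jc_j(\cdot)X_j(\lambda)$ has the asserted limit. It remains to compare $S_n$ with $n^{1/4}D_n$.

Take $r_n$ from Lemma~\ref{lem:cont}(ii), with $2R$ in place of $R$. Since $0\le2-r_n\le C/\sqrt n$, formula \eqref{eq:by} gives $|b_j|^{r_n-2}\le\eee^{C|y_j|}$. Therefore, for $|u|\le2R$,
$$
\sum_j|c_j(u)|^{r_n}\le\sum_j|b_j|^2\bigl(\eee^{Cy_j}+\eee^{-Cy_j}\bigr)=O(1).
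$$
By \eqref{eq:vBE} and Lemma~\ref{lem:cont}(ii), $\E_*|n^{1/4}D_n(u)-S_n(u)|^{r_n}\to0$ uniformly in $|u|\le2R$. Jensen's inequality and \eqref{eq:cauchy} show that $n^{1/4}D_n-S_n\to0$ in probability in $\bA_R$, as required.

\step{Step 4: Proof of {\rm(ii)}.} Let $s_n^2=\sum_j|b_j|^2=\sqrt n\,W_n(\vartheta)$. By \cite[Theorem~1.2]{AS}, $\limsup s_n=\infty$ a.s.\ on survival. We have $n^{1/4}D_n(0)=S_n(0)$ and $\E_*|S_n(0)|^2=\sigma^2s_n^2$. The Marcinkiewicz--Zygmund inequality and the concavity of the square root give
$$
\E_*|S_n(0)|\ge c\,\E_*\Bigl(\sum_j|b_j|^2|X_j(\lambda)|^2\Bigr)^{1/2}\ge c\,s_n\E|X(\lambda)|,
$$
with an absolute constant $c>0$. By the Paley--Zygmund inequality, there is $c'>0$ such that $\P[|S_n(0)|\ge c's_n\,|\,\cF_n]\ge c'$ for all $n$. This excludes tightness of the conditional laws.

\step{Step 5: Proof of {\rm(iii)}.} Now $X(\theta)$ has infinite variance. Let $f$ be its characteristic function. By Fatou's lemma, $(1-|f(x)|^2)/x^2\to\infty$ as $x\to0$. Step~1 did not use second moments, so for every real $s\ne0$,
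$$
\limsup_{n\to\infty}\left|\E\eee^{\ii sn^{1/4}D_n(0)}\right|\le\limsup_{n\to\infty}\E\exp\Bigl(-\frac12\sum_j\bigl(1-|f(sb_j)|^2\bigr)\Bigr)\le\P[M_\infty=0].
$$
Since $\P[M_\infty=0]<1$, the sequence is not tight.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:extremal}}
The function under consideration equals
$$
F_n(\beta)=\sum_j\eee^{-\beta P_{j,n}/\vartheta}X_j(\beta).
$$
Fix $\lambda\in\Lambda_-$. By \eqref{eq:kappa}, $\varphi(s)/s$ is nonincreasing for $0<s\le\vartheta$ and nondecreasing for $s\ge\vartheta$. Together with \eqref{eq:Lambda}, this shows that $\theta<\vartheta$ and $m(\vartheta)^{\theta/\vartheta}<|m(\lambda)|$. Take $r<2$ slightly larger than $\vartheta/\theta$. By Lemmas~\ref{lem:interp} and~\ref{lem:series}(i), there are a disk around $\lambda$ and numbers $1<s_0<s_1$ and $\eps>0$ such that on this disk
$$
\E|X(\beta)|^r\le C,\qquad s_0+\eps\le r\Re\beta/\vartheta\le s_1-\eps.
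$$

For every $s>1$, the sequence $H_n(s)=\sum_j\eee^{-sP_{j,n}}$ is tight \cite[Proposition~2.1]{madaule2}. By Fatou's lemma, $\sum_k\eee^{-sP_k}<\infty$ a.s. Let $\phi_L$ be continuous with $\ind_{[-L,L]}\le\phi_L\le\ind_{[-L-1,L+1]}$. Obtain $F_n^L$ from $F_n$ by inserting the factor $\phi_L(P_{j,n})$ into the $j$th term. Convergence of the point processes implies that, for fixed $L$,
$$
F_n^L(\beta)\toweak\sum_k\phi_L(P_k)\eee^{-\beta P_k/\vartheta}X_k(\beta)
$$
as analytic functions on $\Lambda_-$. By \eqref{eq:vBE}, on our disk,
$$
\E\bigl[|F_n(\beta)-F_n^L(\beta)|^r\,\big|\,\cF_n\bigr]\le C\eee^{-\eps L}\bigl(H_n(s_0)+H_n(s_1)\bigr).
$$
By \eqref{eq:cauchy}, the supremum of $|F_n-F_n^L|$ over the concentric disk of half the radius tends to $0$ in probability as $L\to\infty$, uniformly in $n$. The same estimate applies to the tails of the limiting series and proves its convergence. Every compact subset of $\Lambda_-$ is covered by finitely many such disks, so the theorem follows from \cite[Theorem~3.2]{billingsley}.\hfill$\Box$

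\end{document}
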